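\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Res}{Res}
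\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title[Depth of Cherednik algebra modules and characters of D-modules]
{Depth of representations of rational Cherednik algebras
and characters of D-modules on the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof, Gorsky and Losev proved that modules with minimal support over a
rational Cherednik algebra are Cohen-Macaulay, and found the characters of
the simple equivariant D-modules on the nilpotent cone of $SL_m$. We remove
the condition on the support from the first result and the condition on the
group from the second. First, we express the depth of an arbitrary module in
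category $\OO$ through its extensions with simple modules. Second, we
classify the Cohen-Macaulay simple modules in type $A$ by a condition on hook
lengths, and compute the depth of all the subspace arrangements that occur as
supports. Third, we compute the character of every simple equivariant
D-module on the nilpotent cone of every semisimple group, which solves a
problem posed by Calaque, Enriquez and Etingof. Finally, we show that the
multiplicity spaces of these D-modules are Cohen-Macaulay, and deduce
positivity and a functional equation for the characters.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends two theorems of Etingof, Gorsky and Losev \cite{EGL}. One
is the Cohen-Macaulay property of minimally supported modules over rational
Cherednik algebras. The other is the character formula for equivariant
D-modules on the nilpotent cone of $SL_m$. Statements of \cite{EGL} are
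numbered as in the 2013 arXiv version.

\subsection{}
Let $H_c(W,\h)$ be the rational Cherednik algebra of a finite group
$W\subset GL(\h)$, and let $\OO_c=\OO_c(W,\h)$ be its category $\OO$. Objects
of $\OO_c$ are finitely generated graded modules over $R=\CC[\h]$. For a
nonzero object $M$, we write $\dim M$ for the dimension of its support,
$\depth M$ for its depth at the origin, and $\pd M$ for its projective
dimension over $R$. The module $M$ is Cohen-Macaulay if $\depth M=\dim M$. By
\cite[Theorem 1.2]{EGL}, this holds if $M$ has minimal support. Our first
result determines the depth with no assumption on $M$.

\begin{theorem}\label{depth}
For all $W$, $c$ and all nonzero $M\in\OO_c$,
$$
\depth M=\min\{\dim L+i\ :\ L\in\OO_c\text{ is simple},\
\Ext^i_{\OO_c}(L,M)\ne0\}.
$$
The minimum is attained at some $L$ with $\supp L\subset\supp M$. In
particular, $M$ is Cohen-Macaulay if and only if $\Ext^i_{\OO_c}(L,M)=0$ for
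all simple $L$ and all $i<\dim M-\dim L$.
\end{theorem}

Let $\delta(M)$ be the smallest dimension of a nonzero object of $\OO_c$
supported inside $\supp M$. Minimal support means that $\dim M=\delta(M)$.

\begin{corollary}\label{gap}
(i) We have $\depth M\ge\delta(M)$, with equality if and only if $M$ has a
nonzero submodule of dimension $\delta(M)$.

(ii) A simple module $M$ with $\dim M\le\delta(M)+1$ is Cohen-Macaulay.
\end{corollary}

\begin{remark}
Part (i) contains \cite[Theorem 1.2]{EGL}. Part (ii) is sharp: the module of
\cite[Remark 1.3]{EGL} is simple, has $\dim M=\delta(M)+2$, and is not
Cohen-Macaulay. The proof of Theorem \ref{depth} uses homological duality.
That idea comes from the first proof in \cite{EGL}, where it is credited to
Bezrukavnikov. The behavior of this duality with respect to supports is also
the basis of the perverse equivalences of \cite{L1}.
\end{remark}

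\subsection{}
Our second result makes the answer explicit for $W=S_n$, acting on its
reflection representation $\h_n$. Let $c=m/\ell$, where $m\ge1$ and $\ell\ge2$
are coprime. This is no loss of generality: a sign twist changes $c$ to $-c$,
and $\OO_c$ is semisimple if $c$ is irrational or an integer. Let
$M_c(\lambda)$ and $L_c(\lambda)$ be the Verma and simple modules attached to
a partition $\lambda$ of $n$. There is a unique way to write
$\lambda=\ell\mu+\nu$ with partitions $\mu,\nu$ such that $\nu$ is
\emph{restricted}, i.e., $\nu_i-\nu_{i+1}<\ell$ for all $i$.

\begin{theorem}\label{typeA}
We have $\dim L_c(\lambda)-\depth L_c(\lambda)=\pd L_c(\nu)$, and the
following conditions are equivalent:

(a) $L_c(\lambda)$ is Cohen-Macaulay;

(b) the Verma module $M_c(\nu)$ is simple;

(c) in each row of $\nu$, either all hook lengths are divisible by $\ell$, or
none is.
\end{theorem}

For $\nu=\varnothing$ we put $\pd L_c(\nu)=0$ and regard (b) as true. The
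modules of minimal support are those with $|\nu|<\ell$. Condition (c) also
holds for every $\ell$-core and every single column, so each possible support
carries Cohen-Macaulay simple modules.

These supports are the varieties $X_{k,\ell}(n)\subset\h_n$,
$0\le k\le[n/\ell]$, of points whose coordinates contain $k$ disjoint groups
of $\ell$ equal entries.

\begin{theorem}\label{arr}
For $\ell\ge2$ and $1\le k\le[n/\ell]$,
$$
\pd\CC[X_{k,\ell}(n)]=(\ell-2)[n/\ell]+k .
$$
\end{theorem}

Since $X_{k,\ell}(n)$ has codimension $(\ell-1)k$, this refines
\cite[Proposition 3.11]{EGL}, which says when it is Cohen-Macaulay. The case
$k=1$ is due to Bowman, Norton and Simental \cite[Section 9]{BNS}, who
obtained it from a BGG resolution.

\begin{remark}
We do not obtain a closed combinatorial formula for $\pd L_c(\nu)$ when (c)
fails. Outside type $A$, our criterion remains the homological one of Theorem
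\ref{depth}.
\end{remark}

\subsection{}
Let $G$ be a connected semisimple group and $\NN\subset\g\cong\g^*$ its
nilpotent cone. The simple $G$-equivariant D-modules on $\g$ supported on
$\NN$ are the modules $M=M_{O,\chi}$, where $O$ is a nilpotent orbit and
$\chi$ is an irreducible equivariant local system on $O$. We identify
D-modules on $\g$ with their global sections. Let $E$ be the Euler vector
field and $H=E+\frac12\dim\g$. For an irreducible $G$-module $V$, set
$$
M_V=\Hom_G(V,M),\qquad \psi_{M,V}(q)=\Tr_{M_V}(q^{-H}).
$$
The character of $M$ is $\Ch_M(q,g)=\sum_V\Tr_V(g)\psi_{M,V}(q)$. The problem
of computing it was posed in \cite[Section 9]{CEE} and again in
\cite[Problem 1.6]{EGL}. It was solved for $SL_m$ in \cite[Theorem 1.7]{EGL},
by means of Cherednik algebras. Our third result solves it for all $G$.

For a nilpotent element $e$, fix an $\mathfrak{sl}_2$-triple $(e,h,f)$. Let
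$C_e\subset G$ be the centralizer of the triple, and $K_e$ a maximal compact
subgroup of $C_e$, with Haar measure $dx$ of volume one. The centralizer of
$e$ in $\g$ splits as $\g_e=\bigoplus_{k\ge0}Z_k$, where $h$ acts on $Z_k$ by
$k$. For $x\in C_e$ put
\begin{equation}\label{J}
J_e(x,q)=q^{\frac12\dim\g_e}\,
\frac{\prod_{k\ge1}\det_{Z_k}(1-q^{k/2}x)}
{\prod_{k\ge0}\det_{Z_k}(1-q^{1+k/2}x)} .
\end{equation}
The component group $A(e)=\pi_0(C_e)$ acts on the stalk at $e$ of the
intersection cohomology complex $\IC(O,\chi)$. Let
\begin{equation}\label{m}
m_{M,e}(x)=\sum_i(-1)^i\Tr\bigl(x,\HH^i(\IC(O,\chi))_e\bigr).
\end{equation}

\begin{theorem}\label{char}
For every $M=M_{O,\chi}$ and every $V$,
\begin{equation}\label{main}
\psi_{M,V}(q)=\sum_{e}\int_{K_e}m_{M,e}(x)\,\Tr_V(x^{-1}q^{h/2})\,
J_e(x,q)\,dx,
\end{equation}
where $e$ runs over representatives of the orbits in $\overline O$.
\end{theorem}

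All the terms here are known. The integrals are Molien integrals, taken
coefficientwise in $q^{1/2}$. The numbers $m_{M,e}(x)$ are the values at $1$
of the generalized Green polynomials, computed by the Lusztig--Shoji algorithm
\cite[Section 24]{Lu2}. If $(O,\chi)$ is the Springer correspondent of a
representation $\sigma$ of the Weyl group $W$, then $m_{M,e}$ is just the
character of $\Hom_W(\sigma,H^*(\mathcal B_e))$, where $\mathcal B_e$ is the
Springer fiber and $W$ acts trivially on $H^0$ \cite{BM}.

The strategy of computing characters from Euler characteristics of direct
images from orbits was used by Raicu \cite{Ra} for spaces of matrices. Our
proof also applies to cyclically graded Lie algebras (Example \ref{graded}).
In that setting, Krylov and Wang \cite{KW} recently found Hesselink-type
formulas for the D-module of polynomial functions on certain cyclic quivers.

\subsection{}
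The generalized Springer correspondence \cite{Lu1} attaches to $M$ a Levi
subgroup $L$ with a cuspidal pair, and an irreducible representation $\sigma$
of the Coxeter group $N_G(L)/L$. Let $\z$ be the center of the Lie algebra of
$L$, let $d=\dim\z$, and let $M^\vee$ be the module attached to
$\sigma\otimes\sgn$. The algebra $B=(S\g)^G\cong\CC[\g]^G$ of invariant
differential operators with constant coefficients acts on $M_V$. Our last
result is the following.

\begin{theorem}\label{cmD}
(i) If $M_V\ne0$, it is a finitely generated Cohen-Macaulay $B$-module of
dimension $d$.

(ii) Let $f_1,\dots,f_d\in B$ be homogeneous of positive degrees
$a_1,\dots,a_d$, with no common zero on $\z\setminus\{0\}$. Then
$\psi_{M,V}(q)\prod_i(1-q^{a_i})$ is a Laurent polynomial in $q^{1/2}$ with
nonnegative integer coefficients.

(iii) As rational functions, $\psi_{M^\vee,V}(q)=(-1)^d\psi_{M,V}(q^{-1})$.
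\end{theorem}

For $SL_m$, these statements correspond under the functor of \cite{CEE} to
Proposition 3.10 and Theorem 4.17 of \cite{EGL}.

\subsection{}
Section 2 collects the results on Cherednik algebras that we use. Theorem
\ref{depth} is proved in Section 3, and Theorems \ref{typeA} and \ref{arr} in
Section 4. Section 5 contains the proof of Theorem \ref{char} and examples,
and Section 6 the proof of Theorem \ref{cmD}. The last two sections are
independent of Sections 2--4.

\section{Preliminaries and notation}

\subsection{Homological duality}
Let $r=\dim\h$. For a nonzero finitely generated graded $R$-module $N$ we have
$\depth N=r-\pd N$. We also use the following standard facts \cite{BH}.
\begin{itemize}
\item[(E1)] $\Ext^j_R(N,R)$ vanishes unless $r-\dim N\le j\le\pd N$, and is
nonzero for $j=\pd N$.
\item[(E2)] The support of $\Ext^j_R(N,R)$ lies in $\supp N$ and has dimension
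at most $r-j$.
\end{itemize}
Put $c^*(s)=c(s^{-1})$.

\begin{proposition}\label{dual}
(\cite[Proposition 4.10]{GGOR}, \cite[Corollary 3.3]{EGL})
The functor $R\Hom_{H_c}(-,H_c)[r]$ induces an antiequivalence
$\DD:D^b(\OO_c)\to D^b(\OO_{c^*})$. Its quasi-inverse $\DD'$ is the same
functor for $c^*$. For $M\in\OO_c$ there are isomorphisms of $R$-modules
$H^j(\DD M)\cong\Ext^j_R(M,R)$.
\end{proposition}

\subsection{Restriction and induction}\label{resind}
Let $W=S_n$, and let $W'$ be a standard parabolic subgroup, the stabilizer of
a point $b\in\h$. We use the exact functors of \cite{BE},
$$
\Res:\OO_c(W,\h)\to\OO_c(W',\h),\qquad \Ind:\OO_c(W',\h)\to\OO_c(W,\h).
$$
The completion of $\Res N$ at $0$ is, up to translation, the completion of $N$
at $b$. Hence
\begin{equation}\label{res}
\dim\Res N\le\dim N,\qquad \pd\Res N\le\pd N .
\end{equation}
In the bases of Verma modules, $\Ind$ acts on Grothendieck groups as induction
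from $W'$ to $W$ \cite[Proposition 3.14]{BE}.

By \cite[Section 2]{Sh}, the two functors are biadjoint, so they preserve
projectives. By the same reference, the KZ functors intertwine them with
restriction and coinduction for the Hecke algebras of $W'$ and $W$. The KZ
functor is fully faithful on projectives \cite[Theorem 5.16]{GGOR}.

\subsection{Type $A$}\label{prelimA}
Let $c=m/\ell$ and $\lambda=\ell\mu+\nu$ be as in the introduction. By
\cite{Wi},
\begin{equation}\label{supp}
\supp L_c(\lambda)=X_{|\mu|,\ell}(n),\qquad
\dim L_c(\lambda)=n-1-(\ell-1)|\mu| .
\end{equation}

The category $\OO_c$ is equivalent to the category of modules over the complex
$q$-Schur algebra of quantum characteristic $\ell$, with $M_c(\lambda)$ going
to the Weyl module of highest weight $\lambda$ (\cite{R} for $\ell>2$,
\cite{L2} in general). We need two consequences.

First, identify $\bigoplus_nK_0(\OO_c(S_n,\h_n))$ with the ring of symmetric
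functions by sending $[M_c(\lambda)]$ to the Schur function $s_\lambda$. The
Steinberg tensor product theorem for quantum $GL_N$ \cite[Section 3.2]{D}
gives
\begin{equation}\label{stein}
[L_c(\ell\mu+\nu)]=[L_c(\ell\mu)]\cdot[L_c(\nu)] .
\end{equation}
Compare \cite{SV} and \cite[Section 4.1]{EGL}.

Second, the irreducibility criterion for Weyl modules of James and Mathas
(\cite{JM}, \cite[Chapter 5]{Ma}) says in characteristic zero that $M_c(\nu)$
is simple if and only if $\nu$ satisfies condition (c) of Theorem \ref{typeA}.

\section{Depth of modules over rational Cherednik algebras}

\subsection{Proof of Theorem \ref{depth}}
Let $p=\pd M$, so that $\depth M=r-p$.

Suppose that $\Ext^i_{\OO_c}(L,M)\ne0$. By Proposition \ref{dual},
$\Hom(\DD M,(\DD L)[i])\ne0$. By (E1), the cohomology of $\DD M$ lies in
degrees $\le p$, and that of $(\DD L)[i]$ lies in degrees $\ge r-\dim L-i$. A
nonzero morphism can exist only if $r-\dim L-i\le p$. Thus
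$\depth M\le\dim L+i$.

It remains to find $L$ and $i$ with the opposite inequality. The module
$Q=H^p(\DD M)\in\OO_{c^*}$ is the top cohomology of $\DD M$, and it is nonzero.
So the truncation morphism $\DD M\to Q[-p]$ is nonzero. Applying $\DD'$, we get
$$
\Hom(\DD'Q,M[-p])\ne0 .
$$
The complex $\DD'Q$ is an iterated extension of the objects $N_j[-j]$, where
$N_j=H^j(\DD'Q)$. Hence $\Ext^{j-p}_{\OO_c}(N_j,M)\ne0$ for some $j$, and then
$\Ext^{j-p}_{\OO_c}(L,M)\ne0$ for some composition factor $L$ of $N_j$.

As $R$-modules, $N_j\cong\Ext^j_R(Q,R)$ and $Q\cong\Ext^p_R(M,R)$. So (E2)
gives $\dim L\le r-j$ and $\supp L\subset\supp Q\subset\supp M$. For $i=j-p$
we obtain $\dim L+i\le r-p=\depth M$. \qed

\subsection{Proof of Corollary \ref{gap}}
By Theorem \ref{depth}, we may compute the minimum using only modules $L$
supported in $\supp M$, and these satisfy $\dim L\ge\delta(M)$. So
$\depth M\ge\delta(M)$. Equality holds exactly when $\Hom(L,M)\ne0$ for a
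simple $L$ of dimension $\delta(M)$. This proves (i), and also (ii) when
$\dim M=\delta(M)$. If $M$ is simple of dimension $\delta(M)+1$, it has no
submodule of dimension $\delta(M)$, so $\depth M\ge\delta(M)+1$. \qed

\section{Cohen-Macaulay modules in type $A$}

\subsection{Induction preserves depth}
We use the notation of Subsection \ref{resind}.

\begin{lemma}\label{summand}
Every $M\in\OO_c(W',\h)$ is a direct summand of $\Res\Ind M$.
\end{lemma}

\begin{proof}
As a bimodule over the Hecke algebra of $W'$, the Hecke algebra of $W$ is the
direct sum of the span of the $T_w$ with $w\in W'$ and the span of the
remaining $T_w$. So the identity functor is a direct summand of the
composition of coinduction and restriction. Therefore there are morphisms of
functors
$$
\KZ\to\KZ\circ\Res\circ\Ind\to\KZ
$$
whose composition is the identity. The functor $\Res\circ\Ind$ preserves
projectives, and $\KZ$ is fully faithful on them. So these morphisms lift to
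natural maps $P\to\Res\Ind P\to P$, with composition the identity, for all
projective $P$. Since $\Res\circ\Ind$ is exact, the maps extend to any $M$ by
taking a projective presentation.
\end{proof}

\begin{proposition}\label{ind}
For every nonzero $M\in\OO_c(W',\h)$ we have $\pd\Ind M=\pd M$.
\end{proposition}

\begin{proof}
Lemma \ref{summand} and \eqref{res} show that $\Ind M\ne0$ and
$\pd M\le\pd\Ind M$.

By Theorem \ref{depth}, there are $L$ and $i$ with $\depth\Ind M=\dim L+i$ and
$\Ext^i(L,\Ind M)\ne0$. As $\Res$ and $\Ind$ are exact and adjoint,
$\Ext^i(\Res L,M)\ne0$. So $\Ext^i(L',M)\ne0$ for some composition factor $L'$
of $\Res L$. Theorem \ref{depth} for $W'$ and \eqref{res} give
$$
\depth M\le\dim L'+i\le\dim L+i=\depth\Ind M .
$$
That is, $\pd M\ge\pd\Ind M$.
\end{proof}

\subsection{Proof of Theorem \ref{typeA}}
We first show that
\begin{equation}\label{pd}
\pd L_c(\lambda)=(\ell-1)|\mu|+\pd L_c(\nu).
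\end{equation}
If $\mu=\varnothing$, there is nothing to prove. If $\nu=\varnothing$, then
$L_c(\lambda)$ has minimal support, and \eqref{pd} follows from Corollary
\ref{gap} and \eqref{supp}. Otherwise, let $W'=S_{\ell|\mu|}\times S_{|\nu|}$.
Then $\h_n=\h_{\ell|\mu|}\oplus\h_{|\nu|}\oplus\CC$, and we set
$$
M=L_c(\ell\mu)\boxtimes L_c(\nu)\boxtimes\CC[t]\in\OO_c(W',\h_n).
$$
By \eqref{stein}, $\Ind M$ has the same class as the simple module
$L_c(\lambda)$, so it is isomorphic to it. Projective dimension is additive on
external tensor products of graded modules. So Proposition \ref{ind} gives
$\pd L_c(\lambda)=\pd L_c(\ell\mu)+\pd L_c(\nu)$, and \eqref{pd} follows from
the case $\nu=\varnothing$.

Combining \eqref{pd} with \eqref{supp}, we get
$\dim L_c(\lambda)-\depth L_c(\lambda)=\pd L_c(\nu)$. Thus (a) holds if and
only if $L_c(\nu)$ is free over the polynomial ring.

The surjection $M_c(\nu)\to L_c(\nu)$ is an isomorphism on fibers at the
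origin, because the fiber of $M_c(\nu)$ is an irreducible representation of
$S_{|\nu|}$ and the fiber of $L_c(\nu)$ is nonzero. So if $L_c(\nu)$ is free,
this is a surjection of free modules of equal rank, hence an isomorphism.
Conversely, Verma modules are free. This proves that (a) is equivalent to (b).
The equivalence of (b) and (c) was recalled in Subsection \ref{prelimA}. \qed

\subsection{Proof of Theorem \ref{arr}}
Put $w=[n/\ell]$. In type $A$, the projective dimension can be read off at any
point of the minimal support.

\begin{lemma}\label{local}
For every nonzero $M\in\OO_c$ and every $b\in X_{w,\ell}(n)$, the localization
$M_b$ has projective dimension $\pd M$.
\end{lemma}

\begin{proof}
Let $p=\pd M$. By Proposition \ref{dual}, $\Ext^p_R(M,R)$ underlies a nonzero
object of $\OO_{c^*}=\OO_c$. By \eqref{supp}, its support contains
$X_{w,\ell}(n)$. So its localization at $b$ is nonzero.
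\end{proof}

Let $Y(j,s)\subset\h_\ell^{\oplus j}$ be the reduced variety of tuples
$(v_1,\dots,v_j)$ with at most $s$ nonzero entries.

\begin{lemma}\label{SR}
If $0\le s<j$, then $\depth\CC[Y(j,s)]=s$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $s=0$ the variety is a point. Let $s\ge1$, and let
$\mm\subset\CC[\h_\ell]$ be the augmentation ideal, which has depth one. The
ring $\CC[Y(j,s)]$ has a basis consisting of the monomials that involve at
most $s$ of the $v_i$. So restriction to $v_j=0$ gives an exact sequence
$$
0\to\CC[Y(j-1,s-1)]\otimes\mm\to\CC[Y(j,s)]\to\CC[Y(j-1,s)]\to0 .
$$
The left term has depth $s$ by induction. The right term has depth at least
$s$: by induction if $s<j-1$, and because it is a polynomial ring in
$(\ell-1)s$ variables if $s=j-1$. Hence the local cohomology of the middle term
at the origin vanishes in degrees below $s$. In degree $s$ it contains that of
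the left term, which is nonzero.
\end{proof}

The ideal of $X_{k,\ell}(n)$ is stable under the Dunkl operators for $c=1/\ell$
(see the proof of \cite[Proposition 3.11]{EGL}). So $\CC[X_{k,\ell}(n)]$ lies in
$\OO_{1/\ell}$. Take $b\in X_{w,\ell}(n)$ with stabilizer $S_\ell^w$. The
components of $X_{k,\ell}(n)$ through $b$ correspond to the choices of $k$
among the $w$ groups of equal coordinates of $b$. Thus, near $b$, the variety
is the product of the fixed space of $S_\ell^w$ with $Y(w,w-k)$. Lemmas
\ref{local} and \ref{SR} give
$$
\pd\CC[X_{k,\ell}(n)]=(\ell-1)w-(w-k)=(\ell-2)w+k .\qed
$$

\section{Characters of equivariant D-modules}

\subsection{A general formula}\label{general}
Let a connected reductive group $G$ act linearly on a vector space $\vv$. Let
$Y\subset\vv$ be a closed union of finitely many orbits. For each of them,
assume given a point $e$, a cocharacter $t\mapsto t^h$ of $G$, and a Levi
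decomposition $G_e=C_e\ltimes U_e$ of the stabilizer, such that:
\begin{itemize}
\item[(H1)] $t^he=t^2e$, and $t^h$ commutes with $C_e$;
\item[(H2)] the weights of $t^h$ on the normal space $N_e=\vv/\g e$ are $\le0$.
\end{itemize}
Let $\uu_e$ be the Lie algebra of $U_e$. Define $K_e$, $A(e)$ and $\psi_{M,V}$
as in the introduction, with $H=E+\frac12\dim\vv$. Put
\begin{equation}\label{Jgen}
J_e(x,q)=q^{-\frac12\dim\vv}\,\det{}_{\uu_e}(1-x^{-1}q^{h/2})\,
\frac{\det_{N_e}(q\,x\,q^{-h/2})}{\det_{N_e}(1-q\,x\,q^{-h/2})} .
\end{equation}
By (H2), this is a Laurent series in $q^{1/2}$. Define $m_{M,e}$ by \eqref{m},
with $\IC(O,\chi)$ normalized to be perverse, and with an additional sign
$(-1)^{\dim Ge}$.

\begin{theorem}\label{gen}
With these definitions, formula \eqref{main} holds for every simple equivariant
D-module $M=M_{O,\chi}$ supported on $Y$.
\end{theorem}

Let $\widetilde G=G\times\CC^\times$ act on $\vv$ by $(g,t)v=t^2gv$. By (H1),
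the orbits of $G$ in $Y$ are orbits of $\widetilde G$, and
$$
\widetilde G_e=(C_e\times T_e)\ltimes U_e,\qquad T_e=\{(t^{-h},t)\}.
$$
This group has component group $A(e)$. So a representation $\rho$ of $A(e)$
defines a $\widetilde G$-equivariant flat connection $\LL_\rho$ on $Ge$, and
$T_e$ acts trivially on its fiber at $e$. In particular, all the $M_{O,\chi}$
are $\widetilde G$-equivariant. On an equivariant D-module, $t\in\CC^\times$
acts by $t^{-2E}$. Setting $q=t^2$, we see that $q^{-H}$ is
$q^{-\frac12\dim\vv}$ times the action of $t$.

Call a rational $\widetilde G$-module $M$ \emph{admissible} if, for every $V$,
the weights of $\CC^\times$ on $M_V$ are bounded below and have finite
multiplicity. Then $\psi_{M,V}\in\ZZ((q^{1/2}))$ is defined. Admissible modules
are closed under subquotients and extensions, and $\psi_{M,V}$ is additive in
short exact sequences.

\begin{lemma}\label{orbit}
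Let $j:Ge\to\vv$ be the inclusion. The D-modules $H^i(j_+\LL_\rho)$ are
admissible, and
$$
\sum_i(-1)^i\psi_{H^i(j_+\LL_\rho),V}(q)
=\int_{K_e}\Tr_\rho(x)\,\Tr_V(x^{-1}q^{h/2})\,J_e(x,q)\,dx .
$$
\end{lemma}

\begin{proof}
Let $\Omega\subset\vv$ be the complement of $\overline{Ge}\setminus Ge$, and
let $\kappa:Ge\to\Omega$ be the closed embedding. Since $\vv$ is affine, the
space of global sections of $H^i(j_+\LL_\rho)$ is
$H^i(\Omega,\kappa_+\LL_\rho)$. Filter $\kappa_+\LL_\rho$ by the annihilators
of the powers of the ideal of $Ge$. This filtration is exhaustive and
$\widetilde G$-stable. Its quotients are the homogeneous vector bundles
$\mathcal E_a$ on $Ge$, $a\ge0$, with fibers
$$
E_a=\rho\otimes\det N_e\otimes S^aN_e .
$$

The cohomology of $\mathcal E_a$ is the derived induction of $E_a$ from
$\widetilde G_e$ to $\widetilde G$. Apply Frobenius reciprocity
\cite[Chapters I.4, I.5]{J}, and use that in characteristic zero the rational
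cohomology of $U_e$ is the cohomology of $\uu_e$. We get
$$
\Hom_G\bigl(V,H^i(Ge,\mathcal E_a)\bigr)=H^i(\uu_e,V^*\otimes E_a)^{C_e},
$$
where $\CC^\times$ acts on the right through $T_e$. The right side is the
cohomology of the finite dimensional complex
\begin{equation}\label{CE}
(\wedge^\bullet\uu_e^*\otimes V^*\otimes E_a)^{C_e}.
\end{equation}

By (H2), the weights of $T_e$ on $N_e$ are at least $2$. So the weights of
\eqref{CE} are at least $2a-a_0$, with $a_0$ independent of $a$. Thus only
finitely many $a$ contribute to each weight. Since cohomology commutes with
direct limits, admissibility follows, and the alternating sum in the lemma is
$q^{-\frac12\dim\vv}$ times the sum over $a$ of the graded Euler
characteristics of \eqref{CE}.

We compute the invariants of $C_e$ by averaging over $K_e$. The element
$(xt^{-h},t)$ has supertrace $\det_{\uu_e}(1-x^{-1}q^{h/2})$ on
$\wedge^\bullet\uu_e^*$, and trace $\Tr_V(x^{-1}q^{h/2})$ on $V^*$. It acts on
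$N_e$ by $y=qxq^{-h/2}$, so its trace on $\bigoplus_aE_a$ is
$\Tr_\rho(x)\det(y)/\det(1-y)$. The product of these three expressions and
$q^{-\frac12\dim\vv}$ is the stated integrand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Order the orbits $O_1,\dots,O_s$ in $Y$ so that each $Y_k=O_1\cup\dots\cup O_k$
is closed, and let $j_k:O_k\to\vv$ be the inclusions. There are equivariant
distinguished triangles
$$
R\Gamma_{Y_{k-1}}M\to R\Gamma_{Y_k}M\to j_{k+}j_k^!M ,
$$
where $j_k^!$ is the functor that corresponds to the $!$-pullback under the
Riemann--Hilbert correspondence \cite{HTT}. Also $R\Gamma_YM=M$.

The cohomology modules $H^i(j_k^!M)$ are coherent equivariant D-modules on a
single orbit. So they have the form $\LL_{\rho_{k,i}}$. By Lemma \ref{orbit}
and the long exact sequences, $M$ is admissible, and \eqref{main} holds with
$m_{M,e}$ replaced by $\sum_i(-1)^i\Tr_{\rho_{k,i}}$ for $e\in O_k$.

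It remains to identify this virtual character. Let $b=\dim O_k$. The
Riemann--Hilbert correspondence and Verdier duality give
$$
\rho_{k,i}\cong\HH^{i-b}(j_k^!\IC(O,\chi))_e
\cong\bigl(\HH^{-i-b}(\IC(O,\chi^*))_e\bigr)^* .
$$
The local system $\chi$ has finite monodromy, so $\chi^*$ is its complex
conjugate. Hence $\IC(O,\chi^*)$ is the complex conjugate of $\IC(O,\chi)$. A
representation of the finite group $A(e)$ is isomorphic to the dual of its
conjugate. Therefore $\rho_{k,i}\cong\HH^{-i-b}(\IC(O,\chi))_e$, and
$\sum_i(-1)^i\Tr_{\rho_{k,i}}=m_{M,e}$.
\end{proof}

\subsection{Proof of Theorem \ref{char}}
Take $\vv=\g$ and $Y=\NN$, with $h$ and $C_e$ coming from an
$\mathfrak{sl}_2$-triple. Then $\uu_e=\bigoplus_{k\ge1}Z_k$. The space
$N_e=\g/[\g,e]$ is identified with the space of lowest weight vectors,
$\bigoplus_{k\ge0}(\operatorname{ad}f)^kZ_k$. So as a $C_e$-module it is
$\bigoplus_{k\ge0}Z_k$, with $h$ acting on the $k$-th summand by $-k$. Thus
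(H1) and (H2) hold. Nilpotent orbits have even dimension, so the two
definitions of $m_{M,e}$ agree. We must check that \eqref{Jgen} equals
\eqref{J}.

The Killing form shows that each $Z_k$ is a self-dual $C_e$-module. Hence
$$
\det{}_{\uu_e}(1-x^{-1}q^{h/2})=\prod_{k\ge1}\det{}_{Z_k}(1-q^{k/2}x).
$$
The denominators of \eqref{Jgen} and \eqref{J} agree by the description of
$N_e$. Next, $x$ has determinant one on $\g$, and also on the symplectic space
$\g/\g_e$. So it has determinant one on $\g_e\cong N_e$. Finally,
$\dim\g=\sum_k(k+1)\dim Z_k$, so the remaining power of $q$ has exponent
$$
\sum_k\Bigl(1+\frac k2\Bigr)\dim Z_k-\frac12\dim\g=\frac12\dim\g_e .\qed
$$

\subsection{Examples}

\begin{example}
Let $G=SL_2$, let $V$ have dimension $2j+1$ with $j\in\ZZ_{\ge0}$, and let $M$
be attached to the trivial local system on the regular orbit. Then $m_{M,e}=1$
on both orbits. The zero orbit contributes the graded multiplicity of $V$ in
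$S\g$, multiplied by $q^{3/2}$. For the regular orbit, $J_e=q^{1/2}/(1+q)$. So
$$
\psi_{M,V}(q)=\frac{q^{j+3/2}}{1-q^2}
+\frac{q^{1/2}(q^{-j}+\dots+q^j)}{1+q}=\frac{q^{1/2-j}}{1-q^2},
$$
in agreement with \cite[Section 5.3]{EGL}.
\end{example}

\begin{example}
If $(O,\chi)$ is cuspidal, then $C_e=A(e)$ is finite for $e\in O$ \cite{Lu1},
and the stalks of $\IC(O,\chi)$ vanish outside $O$ \cite[Section 23]{Lu2}. So
$$
\psi_{M,V}(q)=\frac1{|A(e)|}\sum_{x\in A(e)}
\Tr_\chi(x)\Tr_V(x^{-1}q^{h/2})J_e(x,q).
$$
For $G_2$, the cuspidal pair is the subregular orbit with the sign character of
$A(e)=S_3$. Here $\g_e=Z_2\oplus Z_4$, where $Z_2$ is the permutation
representation and $Z_4$ is the sign. Put $u=q+q^{-1}$, and let
$\tau_i=\Tr_V(x_iq^{h/2})$, where $x_i\in S_3$ has order $i$. Then
$$
\psi_{M,V}(q)=
\frac{(u-1)\tau_1-3(u+1)\tau_2+2(u+2)\tau_3}{6(u+2)(u^2-1)} .
$$
For the representations of dimensions $1$, $7$ and $14$ this equals $0$, $0$
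and $1$.
\end{example}

\begin{example}\label{graded}
Let $\bigoplus_{i\in\ZZ/l}\g_i$ be a graded semisimple Lie algebra, and let $G$
be the connected subgroup of its adjoint group with Lie algebra $\g_0$. Take
$\vv=\g_1$, and let $Y$ be the set of its nilpotent elements. There are
finitely many orbits in $Y$ \cite{V}. Each $e\in Y$ lies in an
$\mathfrak{sl}_2$-triple with $h\in\g_0$ and $f\in\g_{-1}$, whose centralizer is
a Levi factor of $G_e$ \cite{LY}. The space $N_e$ is a graded piece of the
cokernel of $\operatorname{ad}e$, so (H2) holds. Thus Theorem \ref{gen}
expresses the character of every simple equivariant D-module on $Y$ through
intersection cohomology stalks. This includes symmetric pairs and cyclic
quivers.
\end{example}

\section{Cohen-Macaulayness of multiplicity spaces}

\subsection{The Fourier transform}
We return to a semisimple group $G$ acting on $\g$. Let $\FF$ be the Fourier
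transform defined by the Killing form. The $G$-module $\FF M$ is the same as
$M$, but $H$ is replaced by $-H$, and the action of $B$ becomes the action of
$A=\CC[\g]^G$ by multiplication.

We use the following facts on the generalized Springer correspondence; see
\cite[Section 6]{Lu1}, and \cite{Mir,EM} for Lie algebras and the Fourier
transform. Let $M$, $L$, $\z$, $d$ be as in Theorem \ref{cmD}, and let
$\iota:\NN\to\g$ be the inclusion.
\begin{itemize}
\item[(F1)] The perverse sheaf $K$ corresponding to $\FF M$ is the intersection
cohomology complex of a local system with finite monodromy. The semisimple
parts of the elements of its support are conjugate to elements of $\z$.
\item[(F2)] The complex $\iota^*K[-d]$ is the simple perverse sheaf
corresponding to $M^\vee$.
\end{itemize}
Verdier duality acts by complex conjugation both on $K$ and on the sheaf of
$M^\vee$. So (F2) implies that $\iota^!K[d]$ also corresponds to $M^\vee$. In
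terms of local cohomology,
\begin{equation}\label{lc}
H^d_\NN(\FF M)\cong M^\vee,\qquad H^i_\NN(\FF M)=0\quad\text{for }i\ne d .
\end{equation}

\subsection{Proof of Theorem \ref{cmD}}
We first check finite generation. Choose a $G$-stable good filtration of $M$,
compatible with the order filtration on differential operators. Then $\gr M$ is
a finitely generated $\CC[\g\times\g]$-module, supported on the pairs $(x,y)$
with $x\in\NN$ and $[x,y]=0$. Let $B_+\subset B$ be the augmentation ideal. The
module $Q=\gr M/B_+\gr M$ is supported on pairs of commuting nilpotent
elements. Such a pair lies in the nilradical of a Borel subalgebra, so all
homogeneous invariants of positive degree vanish on it. By Hilbert's theorem,
$Q_V$ is finitely generated over $\CC[\g\times\g]^G$. It is supported at the
origin, so it is finite dimensional. By the graded Nakayama lemma,
$(\gr M)_V$ is finitely generated over $B$, and hence so is $M_V$.

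Now we use local cohomology, following the idea of the second proof of
\cite[Theorem 1.2]{EGL}. Let $P=(\FF M)_V$. This is a finitely generated
$A$-module, graded by $H$, with Hilbert series $\psi_{M,V}(q)$. The cone $\NN$
is the zero set of the augmentation ideal $A_+$. So $H^\bullet_\NN(\FF M)$ is
computed by the \v Cech complex on the generators of $A$. This complex is
$G$-equivariant, and taking multiplicity spaces is exact. Thus \eqref{lc} gives
graded isomorphisms
\begin{equation}\label{lcV}
H^d_{A_+}(P)\cong M^\vee_V,\qquad H^i_{A_+}(P)=0\quad\text{for }i\ne d .
\end{equation}
If $P\ne0$, its depth and dimension are the lowest and the highest degree in
which local cohomology is nonzero. So both equal $d$, which proves (i).

By (F1), the support of $P$ in $\operatorname{Spec}A$ lies in the image of
$\z$. So $P$ is finite over the polynomial ring $\CC[f_1,\dots,f_d]$. Being
zero or Cohen-Macaulay of dimension $d$, it is free over this ring. This proves
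(ii).

Finally, for a finitely generated graded $A$-module $P$, the alternating sum of
the Hilbert series of the modules $H^i_{A_+}(P)$ is the expansion at $q=\infty$
of the Hilbert series of $P$. Indeed, this holds for $P=A$, and the general
case follows from a finite free resolution. The Hilbert series of $M^\vee_V$
with respect to $H$ is $\psi_{M^\vee,V}(q^{-1})$. So \eqref{lcV} gives
$\psi_{M,V}(q)=(-1)^d\psi_{M^\vee,V}(q^{-1})$, which is (iii). \qed

\begin{thebibliography}{GGOR}

\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, Parabolic induction and
restriction functors for rational Cherednik algebras, Selecta Math. {\bf 14}
(2009), 397--425.

\bibitem[BM]{BM} W. Borho, R. MacPherson, Partial resolutions of nilpotent
varieties, Ast\'erisque {\bf 101--102} (1983), 23--74.

\bibitem[BNS]{BNS} C. Bowman, E. Norton, J. Simental, Characteristic-free bases
and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik
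algebras, arXiv:1803.08736.

\bibitem[BH]{BH} W. Bruns, J. Herzog, Cohen-Macaulay rings, Cambridge
University Press, 1993.

\bibitem[CEE]{CEE} D. Calaque, B. Enriquez, P. Etingof, Universal KZB
equations: the elliptic case, Progr. Math. {\bf 269} (2009), 165--266;
arXiv:math/0702670.

\bibitem[D]{D} S. Donkin, The $q$-Schur algebra, Cambridge University Press,
1998.

\bibitem[EGL]{EGL} P. Etingof, E. Gorsky, I. Losev, Representations of rational
Cherednik algebras with minimal support and torus knots, Adv. Math. {\bf 277}
(2015), 124--180; arXiv:1304.3412.

\bibitem[EM]{EM} S. Evens, I. Mirkovi\'c, Fourier transform and the
Iwahori-Matsumoto involution, Duke Math. J. {\bf 86} (1997), 435--464.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, On the
category $\OO$ for rational Cherednik algebras, Invent. Math. {\bf 154} (2003),
617--651.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, D-modules, perverse
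sheaves, and representation theory, Birkh\"auser, 2008.

\bibitem[JM]{JM} G. James, A. Mathas, A $q$-analogue of the Jantzen-Schaper
theorem, Proc. London Math. Soc. {\bf 74} (1997), 241--274.

\bibitem[J]{J} J. C. Jantzen, Representations of algebraic groups, second
edition, Amer. Math. Soc., 2003.

\bibitem[KW]{KW} V. Krylov, F. Wang, A Hesselink-type formula for the nilpotent
cone of Lie algebra representations, arXiv:2608.03314.

\bibitem[L1]{L1} I. Losev, Derived equivalences for rational Cherednik
algebras, Duke Math. J. {\bf 166} (2017), 27--73.

\bibitem[L2]{L2} I. Losev, Towards multiplicities for cyclotomic rational
Cherednik algebras, arXiv:1207.1299.

\bibitem[Lu1]{Lu1} G. Lusztig, Intersection cohomology complexes on a reductive
group, Invent. Math. {\bf 75} (1984), 205--272.

\bibitem[Lu2]{Lu2} G. Lusztig, Character sheaves V, Adv. Math. {\bf 61} (1986),
103--155.

\bibitem[LY]{LY} G. Lusztig, Z. Yun, $\ZZ/m$-graded Lie algebras and perverse
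sheaves, I, Represent. Theory {\bf 21} (2017), 277--321.

\bibitem[Ma]{Ma} A. Mathas, Iwahori-Hecke algebras and Schur algebras of the
symmetric group, Amer. Math. Soc., 1999.

\bibitem[Mir]{Mir} I. Mirkovi\'c, Character sheaves on reductive Lie algebras,
Mosc. Math. J. {\bf 4} (2004), 897--910.

\bibitem[Ra]{Ra} C. Raicu, Characters of equivariant D-modules on spaces of
matrices, Compos. Math. {\bf 152} (2016), 1935--1965.

\bibitem[R]{R} R. Rouquier, $q$-Schur algebras and complex reflection groups,
Mosc. Math. J. {\bf 8} (2008), 119--158.

\bibitem[Sh]{Sh} P. Shan, Crystals of Fock spaces and cyclotomic rational
double affine Hecke algebras, Ann. Sci. \'Ecole Norm. Sup. {\bf 44} (2011),
147--182.

\bibitem[SV]{SV} P. Shan, E. Vasserot, Heisenberg algebras and rational double
affine Hecke algebras, J. Amer. Math. Soc. {\bf 25} (2012), 959--1031.

\bibitem[V]{V} E. B. Vinberg, The Weyl group of a graded Lie algebra, Math.
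USSR Izv. {\bf 10} (1976), 463--495.

\bibitem[Wi]{Wi} S. Wilcox, Supports of representations of the rational
Cherednik algebra of type A, arXiv:1012.2585.

\end{thebibliography}
\end{document}
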